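\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[margin=27mm]{geometry}

\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{lemma}[proposition]{\sc Lemma}
\newtheorem{theorem}[proposition]{\sc Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{\sc Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\co}{{\mathrm{co}\,C}}
\newcommand{\BC}{\mathbf{B}C}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
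\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbin{\Box^{C}}}
\newcommand{\one}{^{\langle1\rangle}}
\newcommand{\two}{^{\langle2\rangle}}

\begin{document}
\title[The cyclic-homology Chern-Weil isomorphism]
{The cyclic-homology Chern-Weil isomorphism\\ for principal coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hajac and Maszczyk constructed a Chern-Weil homomorphism from the cotraces of a
coalgebra $C$ to the cyclic homology of the base of a principal coaction, and
proposed that cotraces model a conjectural classifying space. We prove that their
homomorphism is induced by an isomorphism from the cotraces onto the zeroth
negative cyclic homology of the classifying stack $\BC$, whose invariants are
homotopy limits over principal coactions. More generally, the mixed complex of
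$\BC$ is quasi-isomorphic to the mixed complex of the coalgebra $C$, and the Borel
construction on any entwined algebra has an explicit Cartan model. No
semisimplicity, finiteness or characteristic assumption is needed. Over any field,
we also prove that the K-theory spectrum of $\BC$ is that of finite-dimensional
comodules, and that the Chern character of $\BC$ is the character of comodules.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let a coalgebra $C$ coact principally on an algebra $A$ with the subalgebra of
invariants $B$. From a strong connection, Hajac and Maszczyk
\cite[Theorem~4.5]{hm} construct maps
$$
{\rm chw}_n\colon C^{\rm tr}\longrightarrow \HC_{2n}(B),\qquad
C^{\rm tr}:=\{c\in C\mid c_{(1)}\ot c_{(2)}=c_{(2)}\ot c_{(1)}\},
$$
which extend the Chern-Galois character \cite{bh} from characters of comodules to
all cotraces. The version \cite{hm2} treats families of coactions. In the
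introduction to \cite{hm}, it is proposed that $C^{\rm tr}$ and the representation
group of $C$ are the cyclic homology and the $\K_0$-group of a conjectural
classifying space, that the character map $\chi$ is its Chern character, and that
${\rm chw}_n$ is induced by a classifying map. This would be a noncommutative form
of Cartan's theorem that the universal Chern-Weil homomorphism is an isomorphism.

Our aim is to make this proposal precise and to prove it. The classifying space is
not defined in \cite{hm}. We take it to be the stack of principal bundles, as Freed
and Hopkins \cite{fh} do for classical bundles with connection. A chain on this
stack is a homotopy-coherent choice of a chain on the base of every bundle. Thus,
with $\Omega(B)$ denoting the Hochschild mixed complex of $B$, we put
$$
\Omega(\BC):=\holim_{A}\Omega(A^\co),\qquad \K(\BC):=\holim_{A}\K(A^\co),
$$
where $A$ runs through the category of principal coactions. Evaluation at $A$ is
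the pullback ${\rm cl}_A^*$ along the classifying map.

We show that $\Omega(\BC)$ is quasi-isomorphic, as a mixed complex, to the complex
$C\to C^{\ot2}\to\cdots$ of the cocyclic module of $C$. Consequently,
$$
\HC^-_{-n}(\BC)\cong\HC^n(C)\quad\text{for all }n,\qquad
\HC^-_0(\BC)\cong C^{\rm tr}
$$
(Theorem~\ref{main}). The only hypothesis on $C$ is that it admits a principal
coaction. The ground ring can be any field, or any commutative ring if the units of
algebras are required to split linearly. The result is the case of a point in
Theorem~\ref{borel}, which identifies a Cartan model with the Borel construction
for coactions that need not be principal.

Over any field, we also identify $\K(\BC)$ with the K-theory of the abelian
category $\cR$ of finite-dimensional comodules (Theorem~\ref{ktheory}). Together
with Theorem~\ref{chern}, this yields the commutative diagram
\begin{equation}\label{diagram}
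\vcenter{\xymatrix@C=3em{
\K_0(\cR)\ar[r]^-{\cong}\ar[d]_{\chi}&\K_0(\BC)\ar[r]^-{{\rm cl}_A^*}\ar[d]^{\rm ch}
&\K_0(B)\ar[d]^{\rm ch}\ar[dr]^{{\rm ch}_n}\\
C^{\rm tr}\ar[r]^-{\cong}&\HC^-_0(\BC)\ar[r]^-{{\rm cl}_A^*}&\HC^-_0(B)\ar[r]&\HC_{2n}(B).}}
\end{equation}
Its top row is $[V]\mapsto[A\bx V]$ and its bottom row is ${\rm chw}_n$. So the
proposal of \cite{hm} holds with two specifications: representations are taken
modulo exact sequences, and the cyclic theory is the negative one.
Example~\ref{additive} shows that injectivity fails if $\HC_0^-$ is replaced by
$\HC_{2n}$, or the homotopy limit by the ordinary limit of homology groups. It also
exhibits a cotrace that is detected by gauge transformations although its class
vanishes on every single base.

The main step is a descent theorem for free products of algebras, which play the
role of Cartesian products of total spaces. It involves an unbounded double
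complex. Convergence follows from the fact that the Hochschild homology of a free
product differs from that of its factors only in degrees at most one, however many
factors there are.

Let us compare this with earlier work. Quantum classifying spaces were considered
by Durdevi\'c \cite{dur} in the framework of differential calculi, and the
homomorphism of \cite{hm} was studied under deformations by Zanchettin \cite{zan}.
For algebraic groups, the analogous homotopy limit over commutative algebras gives
a completion of equivariant Hochschild homology; see Elmanto, Kubrak and Sosnilo
\cite{eks}, who build on Chen \cite{chen}. With noncommutative bases, no completion
occurs.

Our Cartan model is a derived coalgebraic version of the equivariant complex of
Block and Getzler \cite{bg}. Its mixed structure uses the idea of cylindrical
modules due to Getzler and Jones \cite{gj}. Related complexes of entwining
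structures appear in \cite{bb,sa}, and the cosimplicial algebra of iterated free
products appears in \cite{cc}. The K-theoretic argument adapts to coactions
Waldhausen's theorem on free products \cite{wal}. There we follow the method of
Land and Tamme \cite{lt}, and remove the error term by d\'evissage as Burklund and
Levy do \cite{bl}.

\section{Homotopy limits of chain complexes}

Throughout, $k$ is a commutative ring, and tensor products and Hochschild complexes
are taken over $k$. Chain complexes may be unbounded. For mixed complexes and their
homologies $\HH$, $\HC$, $\HC^-$, $\HP$, we refer to \cite{lod}.

\subsection{A convergence lemma}
Let $(K^r,\partial)_{r\ge r_0}$ be a cochain complex of chain complexes $(K^r,d)$.
By $\Tot K$ we mean the \emph{product} total complex, with $\prod_rK^r_{n+r}$ in
degree $n$ and the differential $\partial+(-1)^rd$. The functor $\Tot$ is exact. If
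all $K^r$ are acyclic, then so is $\Tot K$, since a primitive of a cycle can be
found recursively in $r$. Hence $\Tot$ preserves termwise quasi-isomorphisms. Also,
a contraction of $\partial$ commuting with $d$ contracts $\Tot K$.

\begin{lemma}\label{convergence}
Let $K$ be the union of subobjects $0=F_{-1}K\subseteq F_0K\subseteq\cdots$. Assume
that $\Tot\gr_wK$ is acyclic for all $w$, and that $H_n(\gr_wK^r)=0$ for all $w$,
$r$ and $n\ge2$. Then $\Tot K$ is acyclic.
\end{lemma}
\begin{proof}
By induction, both assumptions hold with $F_wK$ in place of $\gr_wK$. The second
one then holds for $K$. For a chain complex $L$, let $\Theta L$ be its quotient
$L_1/dL_2\to L_0\to L_{-1}\to\cdots$. The maps $F_wK^r\to\Theta F_wK^r$ and
$K^r\to\Theta K^r$ are quasi-isomorphisms. The products defining $\Tot\Theta(-)$
are finite, so this functor commutes with filtered colimits. Thus $\Tot\Theta K$ is
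a filtered colimit of the acyclic complexes $\Tot\Theta F_wK$.
\end{proof}

\subsection{Categories with coproducts}
The homotopy limit of a functor $F$ from a small category $\cP$ to chain complexes
is
$$
\holim_{\cP}F:=\Tot\Big(r\mapsto\prod_{A_0\to\cdots\to A_r}F(A_r)\Big),
$$
where $\partial$ is the alternating sum of the maps omitting one $A_i$. If $F$
takes values in mixed complexes, then $\holim F$ is a mixed complex. Its negative
cyclic complex is the homotopy limit of the negative cyclic complexes, because both
constructions use products.

Assume that $\cP$ is nonempty and has binary coproducts, denoted by $*$.

\begin{lemma}\label{cofinal}
Let $F$ be a functor from $\cP$ to chain complexes or spectra, and let $E\in\cP$.
Then the canonical map $F(E)\to\holim_{A\in\cP}F(E*A)$ is a weak equivalence. In
particular, the homotopy limit of a constant functor is its value.
\end{lemma}
\begin{proof}
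The functor $\cP\to E/\cP$, $A\mapsto E*A$, is left adjoint to the forgetful
functor. Its comma categories therefore have terminal objects, and restriction
along it preserves homotopy limits by the cofinality theorem \cite[XI.9.2]{bk}.
Finally, $\id_E$ is initial in $E/\cP$.
\end{proof}

\begin{lemma}\label{additivefunctor}
If a functor $G$ from $\cP$ to spectra takes binary coproducts to direct sums, then
$\holim_\cP G\simeq0$.
\end{lemma}
\begin{proof}
The two natural maps $A\to A*A$ induce two maps $\holim G\to\holim_AG(A*A)$. Each is
homotopic to the restriction along the functor $A\mapsto A*A$. By assumption, they
are also the two inclusions into $\holim G\oplus\holim G$. So the identity of
$\holim G$ is null.
\end{proof}

\section{The Cartan model of an entwined algebra}

\subsection{Entwined algebras and free products}
Fix a coalgebra $(C,\Delta,\varepsilon)$ with a group-like element $e$, and put
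$\bar C:=\ker\varepsilon$. Let $\cT$ be the category of $k$-modules $U$ equipped
with an isomorphism $\psi\colon C\ot U\to U\ot C$ such that
\begin{equation}\label{entwining}
(\id\ot\Delta)\psi=(\psi\ot\id)(\id\ot\psi)(\Delta\ot\id),\qquad
(\id\ot\varepsilon)\psi=\varepsilon\ot\id.
\end{equation}
Its morphisms are the linear maps commuting with $\psi$. It is monoidal, with
$\psi_{U\ot U'}=(\id\ot\psi_{U'})(\psi_U\ot\id)$, and its colimits are computed on
the underlying modules. We also write $\psi$ for the iterated maps
$C^{\ot i}\ot U\to U\ot C^{\ot i}$.

An \emph{entwined algebra} is a unital algebra $A$ in $\cT$ whose unit $k\to A$ has
a $k$-linear left inverse. Over a field, this is just a nonzero algebra with a
bijective entwining. For example, a comodule algebra with split unit over a Hopf
algebra with bijective antipode is entwined by $\psi(h\ot a)=a_{(0)}\ot ha_{(1)}$.
We put $\bar A:=A/k\in\cT$.

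The free product $P$ of finitely many entwined algebras $A_i$ is the cokernel of a
map between direct sums of tensor products of the $A_i$. So it lies in $\cT$, and
it is their coproduct as entwined algebras. A choice of splittings of the units
gives the usual decomposition of $k$-modules into reduced words,
\begin{equation}\label{words}
P\cong\bigoplus_{n\ge0}\ \bigoplus_{i_1\ne i_2\ne\cdots\ne i_n}
\bar A_{i_1}\ot\cdots\ot\bar A_{i_n}.
\end{equation}
The $n$-th term of the \emph{length filtration} of $P$ is spanned by the products
of at most $n$ elements of the factors. This filtration is $k$-split and is
preserved by $\psi^{\pm1}$. By \eqref{words}, $\gr P$ is the free product of the
entwined algebras $\gr A_i=k\oplus\bar A_i$, in which $\bar A_i^2=0$. Note that the
projection $\gr A_i\to k$ is a morphism of entwined algebras.

\subsection{The mixed complex}
For an entwined algebra $A$ and $p,q\ge0$, set
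$$
W^p_q(A):=C^{\ot(p+1)}\ot A^{\ot(q+1)}.
$$
For $\mathbf c=c_0\ot\cdots\ot c_p$ and $\mathbf a=a_0\ot\cdots\ot a_q$, define
\begin{align*}
t(\mathbf c\ot\mathbf a)&:=\psi^{-1}(a_q\ot\mathbf c)\ot a_0\ot\cdots\ot a_{q-1},\\
\tau(\mathbf c\ot\mathbf a)&:=c_1\ot\cdots\ot c_p\ot\psi^{-1}(\mathbf a\ot c_0).
\end{align*}
For $i<q$, the face $d_i$ multiplies $a_i$ and $a_{i+1}$, and $d_q:=d_0t$. The
degeneracies insert $1$ after one of the $a_i$. For $j\le p$, the coface $\delta_j$
applies $\Delta$ to $c_j$, and $\delta_{p+1}:=\tau\delta_0$. The codegeneracies
apply $\varepsilon$ to one of $c_1,\dots,c_p$.

\begin{lemma}\label{cylinder}
These operators make $W(A)$ paracyclic in $q$ and para-cocyclic in $p$. The two
structures commute, and $t^{q+1}=\tau^{p+1}$.
\end{lemma}
\begin{proof}
The multiplication and the unit of $A$ commute with $\psi$. This gives the
paracyclic relations, and shows that $\tau$ commutes with the degeneracies and with
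$d_i$ for $i<q$. The dual statements follow from \eqref{entwining}.

It remains to compare $t$ and $\tau$. Write $\mathbf c=c_0\ot\mathbf c'$ and
$\mathbf a=\mathbf a'\ot a_q$. Both $t\tau$ and $\tau t$ apply $\psi^{-1}$ first to
the pair of factors $(a_q,c_0)$, then to the pairs $(\mathbf a',c_0)$ and
$(a_q,\mathbf c')$, and then to $(a_q,c_0)$ again. They differ only in the order of
the two middle steps, which involve disjoint factors. Finally, both $t^{q+1}$ and
$\tau^{p+1}$ equal
$T\colon\mathbf c\ot\mathbf a\mapsto\psi^{-1}(\mathbf a\ot\mathbf c)$.
\end{proof}

On the normalized modules
$\Omega^p_q(A):=C\ot\bar C^{\ot p}\ot A\ot\bar A^{\ot q}$, we have the operators
\begin{gather*}
\mathsf b=\sum_{i=0}^q(-1)^id_i,\qquad \mathsf B=s\sum_{i=0}^q(-1)^{qi}t^i,\\
\delta=\sum_{j=0}^{p+1}(-1)^j\delta_j,\qquad
\beta=\sum_{j=0}^{p-1}(-1)^{(p-1)j}\tau^js'.
\end{gather*}
Here $s$ inserts $1$ in front of $a_0$, and $s'$ applies $\varepsilon$ to $c_0$.
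The standard identities for a normalized paracyclic module \cite{gj}, and their
duals, say that all four operators have square zero and that
$$
\mathsf{bB}+\mathsf{Bb}=1-T=\delta\beta+\beta\delta.
$$
By Lemma~\ref{cylinder}, $\mathsf b$ and $\mathsf B$ commute with $\delta$ and
$\beta$. Hence
\begin{equation}\label{cartan}
\Omega_C(A)_n:=\bigoplus_{q-p=n}\Omega^p_q(A),\qquad
\mathsf b+(-1)^q\delta,\qquad \mathsf B-(-1)^q\beta,
\end{equation}
is a mixed complex, functorial in $A$. We call it the \emph{Cartan model} of $A$.

For $C=k$, it is the normalized Hochschild mixed complex $\Omega(A)$. For $A=k$, it
is, up to the sign of $\beta$, the normalized mixed complex of the cocyclic module
$C^{\ot(\bullet+1)}$, placed in nonpositive degrees. We denote the Hochschild and
cyclic cohomology of this cocyclic module by $\HH^n(C)$ and $\HC^n(C)$. Directly
from the definitions,
\begin{equation}\label{point}
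\begin{gathered}
\HH_{-n}(\Omega_C(k))=\HH^n(C),\qquad \HC^-_{-n}(\Omega_C(k))\cong\HC^n(C),\\
\HC^0(C)=\HH^0(C)=C^{\rm tr}.
\end{gathered}
\end{equation}

We shall also use $Z_q(A):=\ker(\delta\colon W^0_q(A)\to W^1_q(A))$. Since
$s'\delta=1-T$ on $W^0_q(A)$, this is a cyclic module. Its normalized mixed complex
maps naturally to $\Omega_C(A)$.

\subsection{Descent along free products}

\begin{lemma}\label{bound}
Let $P$ be the free product of a nonempty finite family of entwined algebras of the
form $A_i=k\oplus\bar A_i$ in $\cT$, with $\bar A_i^2=0$. Then the cone of
$\bigoplus_i\Omega_C(A_i)\to\Omega_C(P)$ has no homology in degrees $\ge2$.
\end{lemma}
\begin{proof}
The cone is graded by the total length of words, and $q\le w$ in length $w$. Thus
only finitely many $p$ occur in a given length and degree. Since $p\ge0$, it
suffices to prove the assertion for each fixed $p$, with the differential
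$\mathsf b$ and the grading by $q$.

Put $C_p:=C\ot\bar C^{\ot p}$. Make $N:=C_p\ot P$ a $P$-bimodule by letting $P$ act
on the left through $\psi^{-1}$, and define $N_i:=C_p\ot A_i$ likewise. Write
$\Omega(P,N)$ for the normalized Hochschild complex with coefficients in $N$. The
map in question is the composite
\begin{equation}\label{twomaps}
\bigoplus_i\Omega(A_i,N_i)\longrightarrow\bigoplus_i\Omega(A_i,N)
\longrightarrow\Omega(P,N).
\end{equation}

We have $P=A_i\oplus(A_i\ot U_i\ot A_i)$, where $U_i$ is the sum of the nonempty
reduced words that neither begin nor end with $\bar A_i$. So $\psi$ identifies
$N/N_i$ with the induced bimodule $A_i\ot(C_p\ot U_i)\ot A_i$. Therefore the cone
of the first map in \eqref{twomaps} has homology only in degree $0$.

Next, let $I(P):=\ker(P\ot P\to P)$. This bimodule corepresents derivations, and a
derivation of $P$ amounts to a derivation of each $A_i$. Hence
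$$
I(P)\cong\bigoplus_iP\ot_{A_i}I(A_i)\ot_{A_i}P.
$$
By \eqref{words}, $P$ has the form $V\ot A_i$ as a right $A_i$-module and the form
$A_i\ot V'$ as a left one. Inducing the normalized bar resolutions of the $I(A_i)$
up to $P$ therefore shows that
$$
P\ot P\longleftarrow\bigoplus_iP\ot\bar A_i\ot P\longleftarrow
\bigoplus_iP\ot\bar A_i^{\ot2}\ot P\longleftarrow\cdots
$$
is a $k$-split resolution of $P$ by induced bimodules. Its inclusion into the
normalized bar resolution of $P$ is thus a homotopy equivalence. It follows that
the image of the second map in \eqref{twomaps} is a quasi-isomorphic subcomplex of
$\Omega(P,N)$. The kernel of that map lies in degree $0$, so its cone has homology
only in degree~$1$.
\end{proof}

\begin{theorem}\label{descent}
For any entwined algebras $Y$ and $E$, the canonical map
$$
\Omega_C(Y)\longrightarrow\Tot\big(r\mapsto\Omega_C(Y*E^{*(r+1)})\big)_{r\ge0}
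$$
is a quasi-isomorphism. Here the $j$-th coface is the inclusion that misses the
$j$-th copy of $E$.
\end{theorem}
\begin{proof}
For $r\ge-1$, put $P^r:=Y*E^{*(r+1)}$. We must show that the total complex of the
augmented complex $\Omega_C(P^\bullet)$ is acyclic. Let
$$
D^r:=\Omega_C(Y)\oplus\Omega_C(E)^{\oplus(r+1)},\qquad
K^r:={\rm Cone}\big(D^r\to\Omega_C(P^r)\big).
$$
Let $h\colon D^r\to D^{r-1}$ fix $\Omega_C(Y)$, kill the $0$-th copy of
$\Omega_C(E)$ and renumber the other copies. It is a chain map satisfying
\begin{equation}\label{extra}
h\partial_0=\id,\qquad h\partial_j=\partial_{j-1}h\quad(j\ge1).
\end{equation}
Hence $\Tot D$ is contractible, and it remains to show that $\Tot K$ is acyclic.

Filter all complexes by total length. As the filtrations are $k$-split,
$\gr\Omega_C(P^r)=\Omega_C(\gr P^r)$. By Lemma~\ref{bound}, $H_n(\gr_wK^r)=0$ for
$n\ge2$. Applying the projection $\gr E\to k$ to the $0$-th copy gives morphisms of
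graded entwined algebras $\gr P^r\to\gr P^{r-1}$, which again satisfy
\eqref{extra}. So $\Tot\gr_w\Omega_C(P^\bullet)$ is contractible. So is
$\Tot\gr_wD$, whence $\Tot\gr_wK$ is acyclic. Now Lemma~\ref{convergence} applies.
\end{proof}

\section{The noncommutative Chern-Weil isomorphism}

An entwined algebra $A$ has a right and a left coaction,
$$
a_{(0)}\ot a_{(1)}:=\psi(e\ot a),\qquad a_{(-1)}\ot a_{(0)}:=\psi^{-1}(a\ot e),
$$
with the same subalgebra of invariants $B=A^\co$. We view $A\ot A$ as a bicomodule
via the left coaction on the first factor and the right coaction on the second. A
\emph{strong connection} is a bicolinear map $\ell\colon C\to A\ot A$, written
$\ell(c)=\ell(c)\one\ot\ell(c)\two$, such that
$$
\ell(e)=1\ot1,\qquad \ell(c)\one\ell(c)\two=\varepsilon(c).
$$
We call $A$ \emph{principal} if it has a strong connection. Over a field, these are
exactly the nonzero principal extensions of \cite{bh}; see \cite[Lemma~2.3 and
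Theorem~2.5]{bh} and \cite[Lemma~1.1]{hw}. Strong connections push forward along
morphisms. In particular, $X*A$ is principal whenever $A$ is.

\subsection{Circular cotensor powers}
Call a bicomodule \emph{relatively injective} if it is a retract of a cofree
bicomodule $C\ot V\ot C$. If one factor of a cotensor product is a retract of a
cofree comodule, then the defining equalizer is a retract of a split one. Such
cotensor products commute with tensor products and are associative. All cotensor
products in this section are of this kind, so no flatness is needed.

For a relatively injective bicomodule $S$, let
$\langle S\rangle_q\subseteq S^{\ot(q+1)}$ be its \emph{circular cotensor power},
as in \cite{hm}. It is the submodule on which the right coaction on the $i$-th
factor agrees with the left coaction on the $(i+1)$-st factor, for all $i$ modulo
$q+1$. An associative bicolinear multiplication $S\bx S\to S$ makes
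$\langle S\rangle_\bullet$ a precyclic module, with the Hochschild faces and the
cyclic permutation.

The next lemma is a version for bicomodules of the invariance under row extensions
\cite[Theorem~3.4]{hm}. We use element notation for bicomodule maps. For instance,
given $u\colon C\to S$, we write $s\mapsto us$ for $S\cong C\bx S\to S\bx S\to S$.

\begin{lemma}\label{unit}
Let $S$ be as above, and let $u\colon C\to S$ be a bicolinear right unit. Then
$\theta(s):=us$ is multiplicative, and the induced endomorphism $\theta_*$ of the
Hochschild complex $\langle S\rangle_\bullet$ is homotopic to the identity.
\end{lemma}
\begin{proof}
From $su=s$ we get $s\,\theta(s')=ss'$ and $\theta(s)\theta(s')=\theta(ss')$. For
$0\le i\le q$, put
$$
h_i(s_0,\dots,s_q):=(s_0,\theta s_1,\dots,\theta s_i,u,s_{i+1},\dots,s_q).
$$
These identities give $d_jh_i=h_{i-1}d_j$ for $j<i$, $d_ih_i=d_ih_{i-1}$ for $i>0$,
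and $d_jh_i=h_id_{j-1}$ for $j>i+1$. Moreover, $d_0h_0=\id$ and
$d_{q+1}h_q=\theta_*$. So $\sum(-1)^ih_i$ is the required homotopy.
\end{proof}

\subsection{The Cartan model of a principal coaction}
Let $A$ be principal, with a strong connection $\ell$. Choose a linear map
$\phi\colon A\to k$ with $\phi(1)=1$. The map
$j(c):=\phi(\ell(c)\one)\ell(c)\two$ is right colinear and $j(e)=1$. Hence
$\psi^{-1}$ followed by $c\ot a\mapsto j(c)a$ is a colinear retraction of the right
coaction $A\to A\ot C$. Symmetrically, the left coaction has a colinear retraction.
Therefore the bicomodule $S:=A\ot A$ is relatively injective.

For a bicomodule $N$ and $U\in\cT$, the module $N\ot U$ is a bicomodule, with the
right coaction moved past $U$ by $\psi$. In particular, $\mathbf A:=C\ot A$ is a
bicomodule, and $N\bx\mathbf A\cong N\ot A$ by the counit. So the multiplication of
$A$ makes $\mathbf A$ an algebra for $\bx$, and it makes $S$ a right
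$\mathbf A$-module. Consider the right $A$-linear maps
\begin{align*}
\pi&\colon S\to\mathbf A,& \pi(a\ot a')&:=a_{(-1)}\ot a_{(0)}a',\\
\nu&\colon\mathbf A\to S,& \nu(c\ot a)&:=\ell(c)\one\ot\ell(c)\two a.
\end{align*}
Both are left colinear. They are right colinear because
$\psi\pi(a\ot a')=aa'_{(0)}\ot a'_{(1)}$ and
$(aa')_{(0)}\ot(aa')_{(1)}=a_{(0)}\psi(a_{(1)}\ot a')$. Moreover,
\begin{equation}\label{lift}
\pi\ell(c)=c\ot1,\qquad\text{so that}\qquad\pi\nu=\id.
\end{equation}
In particular, $\mathbf A$ is relatively injective.

The isomorphism $\mathbf A\bx\cdots\bx\mathbf A\cong C\ot A^{\ot(q+1)}$ applies
$\varepsilon$ to all factors $C$ except the first. Under it, the condition that
closes the circle becomes $\delta_0=\delta_1$. On elements satisfying this
condition, the cyclic permutation becomes $t$. Thus
$\langle\mathbf A\rangle_\bullet\cong Z_\bullet(A)$ as precyclic modules.

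Give $S$ the multiplication $ss':=s\cdot\pi(s')$, that is,
$(a\ot a')(x\ot x')=a\ot a'xx'$. By right $\mathbf A$-linearity and \eqref{lift},
it is associative, and $\pi$ and $\nu$ are multiplicative.

Following \cite{hm}, let $M:=A\bx A$. The multiplication of $A$ restricts to a map
$\mu\colon M\to B$, and $mm':=\mu(m)m'$ makes $M$ an algebra with the left unit
$1\ot1$. Both $\mu$ and its section $\sigma(b):=b\ot1$ are multiplicative. Moving
the first factor $A$ to the end identifies $\langle S\rangle_\bullet$ with the
precyclic module $M^{\ot(\bullet+1)}$. We obtain maps of precyclic modules
\begin{equation}\label{zigzag}
B^{\ot(\bullet+1)}\xrightarrow{\ \sigma_*\ }M^{\ot(\bullet+1)}
\xrightarrow{\ \pi_*\ }Z_\bullet(A).
\end{equation}
They are natural in $A$ and do not involve $\ell$. Their composite is the map of
cyclic modules
$$
\iota(b_0\ot\cdots\ot b_q):=e\ot b_0\ot\cdots\ot b_q.
$$

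\begin{proposition}\label{principal}
If $A$ is principal, then both maps in \eqref{zigzag} are homotopy equivalences of
Hochschild complexes, and $\iota\colon\Omega(B)\to\Omega_C(A)$ is a
quasi-isomorphism of mixed complexes.
\end{proposition}
\begin{proof}
The strong connection is a right unit of $S$, and the corresponding map $\theta$ is
$\nu\pi$. By Lemma~\ref{unit} and \eqref{lift}, $\pi_*$ is a homotopy equivalence.
For $\sigma_*$, apply the same lemma over the coalgebra $k$ to $M^{\rm op}$, where
$\theta=\sigma\mu$.

It remains to compare $Z_\bullet(A)$ with $\Omega_C(A)$. Fix $q$ and put
$N:=\mathbf A\ot A^{\ot q}$. Since $\mathbf A$ is a retract of some $C\ot V\ot C$,
the bicomodule $N$ is a retract of
$$
C\ot V\ot C\ot A^{\ot q}\cong C\ot(V\ot A^{\ot q})\ot C.
$$
Moving $c_1,\dots,c_p$ past $\mathbf a$ by $\psi$ identifies $W^\bullet_q(A)$ with
the complex $N\ot C^{\ot\bullet}$ whose cofaces are the right coaction, the
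comultiplications, and the left coaction rotated to the end. This complex is a
functor of $N$. For a cofree bicomodule $C\ot V'\ot C$, it is
$V'\ot C^{\ot(\bullet+2)}$ with the alternating sum of all comultiplications, which
the counit contracts in positive degrees.

Hence $W^\bullet_q(A)$ is a resolution of $Z_q(A)$. This persists after
normalization, which in either direction is a natural direct summand. As the
filtration of \eqref{cartan} by $q$ is bounded below and exhaustive, the normalized
complex of $Z_\bullet(A)$ maps quasi-isomorphically to $\Omega_C(A)$.
\end{proof}

\subsection{The cyclic homology of the classifying stack}
From now on, $\cP$ is a nonempty, essentially small, full category of principal
entwined algebras that is closed under binary free products. The main example
consists of all principal entwined algebras of cardinality at most a sufficiently
large infinite cardinal. If $C$ is a Hopf algebra with bijective antipode, one can
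instead take only the principal comodule algebras, among which is $C$ itself. The
results below show that the choice of $\cP$ does not matter.

For an entwined algebra $X$, we define the mixed complex of the \emph{Borel
construction} by
$$
\Omega([X/C]):=\holim_{A\in\cP}\Omega\big((X*A)^\co\big),\qquad
\Omega(\BC):=\Omega([k/C]).
$$
By $\HH$, $\HC$, $\HC^-$ and $\HP$ of $\BC$, we mean those of the mixed complex
$\Omega(\BC)$.

\begin{theorem}\label{borel}
For every entwined algebra $X$, the natural maps
$$
\Omega_C(X)\longrightarrow\holim_{A\in\cP}\Omega_C(X*A)
\xleftarrow{\ \iota\ }\Omega([X/C])
$$
are quasi-isomorphisms of mixed complexes.
\end{theorem}
\begin{proof}
For the right-hand map, this follows from Proposition~\ref{principal}. For the
other one, put $F(Y):=\Omega_C(X*Y)$, choose $E\in\cP$, and consider the
commutative square
$$
\xymatrix{
F(k)\ar[r]\ar[d]&\Tot_rF(E^{*(r+1)})\ar[d]\\
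\holim_AF(A)\ar[r]&\Tot_r\holim_AF(E^{*(r+1)}*A).}
$$
The top map is a quasi-isomorphism by Theorem~\ref{descent} with $Y=X$. So is the
bottom map, by the same theorem with $Y=X*A$, because $\Tot$ and $\holim$ commute.
The right-hand map is a quasi-isomorphism by Lemma~\ref{cofinal}. Hence so is the
left-hand map.
\end{proof}

Recall from \cite[Theorem~4.5]{hm} that ${\rm chw}_n(\ell)(c)\in\HC_{2n}(B)$ is the
image under $\mu_*$ of the class of
\begin{equation}\label{hmcycle}
\sum_{m=0}^{2n}(-1)^{\lfloor m/2\rfloor}\frac{m!}{\lfloor m/2\rfloor!}\,
\ell(c_{(1)})\ot\cdots\ot\ell(c_{(m+1)}).
\end{equation}
This is a cycle in the cyclic bicomplex of
$\langle S\rangle_\bullet\cong M^{\ot(\bullet+1)}$.

\begin{theorem}[Noncommutative Chern-Weil isomorphism]\label{main}
The mixed complexes $\Omega_C(k)$ and $\Omega(\BC)$ are canonically
quasi-isomorphic. Hence
$$
\HH_{-n}(\BC)\cong\HH^n(C),\qquad\HC^-_{-n}(\BC)\cong\HC^n(C)\qquad(n\in\mathbb Z).
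$$
In particular, there are isomorphisms
$$
\CW\colon C^{\rm tr}\xrightarrow{\ \cong\ }\HC_0^-(\BC),\qquad
\HC_0^-(\BC)\xrightarrow{\ \cong\ }\HH_0(\BC).
$$
For every $A\in\cP$ and every strong connection $\ell$ on $A$, the composite
$$
C^{\rm tr}\xrightarrow{\ \CW\ }\HC_0^-(\BC)\xrightarrow{\ {\rm cl}_A^*\ }
\HC_0^-(B)\longrightarrow\HP_0(B)\longrightarrow\HC_{2n}(B)
$$
equals ${\rm chw}_n(\ell)$.
\end{theorem}
\begin{proof}
All assertions but the last follow from Theorem~\ref{borel} with $X=k$ and from
\eqref{point}.

A cotrace $c$ defines a map of cyclic modules $k^{\ot(\bullet+1)}\to Z_\bullet(A)$
by $1^{\ot(q+1)}\mapsto c\ot1^{\ot(q+1)}$. By construction,
$\iota\,{\rm cl}_A^*\CW(c)$ is the image of $[1]\in\HC_0^-(k)$ under this map. The
image of $[1]$ in $\HC_{2n}(k)$ is the Chern character of the idempotent $1$. By
\cite[\S8.3]{lod}, it is represented by the combination of the $1^{\ot(m+1)}$ with
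the coefficients in \eqref{hmcycle}. So, by \eqref{lift}, the image of
$\iota\,{\rm cl}_A^*\CW(c)$ in $\HC_{2n}(Z_\bullet(A))$ is $\pi_*z$, where $z$ is
the class of \eqref{hmcycle}.

The $b'$-complexes of the three precyclic modules in \eqref{zigzag} are acyclic,
since $B$, $M$ and $\mathbf A$ have left units. Hence, by
Proposition~\ref{principal}, $\sigma_*$ and $\iota$ are bijective on cyclic
homology, and the inverse of $\sigma_*$ is $\mu_*$. Therefore
$\pi_*z=\pi_*\sigma_*\mu_*z=\iota\,{\rm chw}_n(\ell)(c)$, which proves the claim.
\end{proof}

\subsection{An explicit universal cycle}
Choose a strong connection on every object of $\cP$, with no compatibility
required. Given $A_0\to\cdots\to A_r$, let $\ell_i$ be the strong connection on
$A_r$ pushed forward from $A_i$. For $c\in C^{\rm tr}$, put
\begin{multline*}
\gamma_r:=\ell_r(c_{(r+1)})\two\ell_0(c_{(1)})\one\ot
\ell_0(c_{(1)})\two\ell_1(c_{(2)})\one\ot\cdots\\
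\cdots\ot\ell_{r-1}(c_{(r)})\two\ell_r(c_{(r+1)})\one\ \in\ (A_r^\co)^{\ot(r+1)}.
\end{multline*}

\begin{proposition}\label{explicit}
The sequence $\big((-1)^{\lfloor r/2\rfloor}\gamma_r\big)_{r\ge0}$ represents the
image of $\CW(c)$ in $\HH_0(\BC)$.
\end{proposition}
\begin{proof}
Replacing the products in $\gamma_r$ by tensor products gives an element
$\tilde\gamma_r\in M^{\ot(r+1)}$ with $\mu_*\tilde\gamma_r=\gamma_r$. The face $d_i$
multiplies the two legs of $\ell_i$, so it omits $\ell_i$. Thus
$\mathsf b\tilde\gamma_{r+1}=\partial\tilde\gamma_r$, and
$\tilde\gamma:=((-1)^{\lfloor r/2\rfloor}\tilde\gamma_r)_r$ is a cycle in the
homotopy limit of the Hochschild complexes of the algebras $M$.

By \eqref{lift}, $\pi_*\tilde\gamma_r=c\ot1^{\ot(r+1)}$, which is degenerate for
$r>0$. So $\pi_*\tilde\gamma$ is the image of $c$ in $\holim_A\Omega_C(A)$.
Finally, $\sigma_*$ is a natural quasi-isomorphism with the natural left inverse
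$\mu_*$. Hence $\iota\mu_*\tilde\gamma=\pi_*\sigma_*\mu_*\tilde\gamma$ is
homologous to $\pi_*\tilde\gamma$.
\end{proof}

\begin{example}\label{additive}
Let $k$ be a field and let $C=k[x]$ be the Hopf algebra of the additive group. Then
$C^{\rm tr}=C$, whereas all characters are constants. Take the trivial bundle
$A=B[x]$ over $B=k[y]$, with $\ell(x)=1\ot x-x\ot1$, and assume that it belongs
to~$\cP$. Let $g$ be the gauge transformation $x\mapsto x+y$. As $g$ is the
identity on $B$, taking the component at the arrow $g$ defines a map
$\HH_0(\BC)\to\HH_1(B)$. For $c=x$, Proposition~\ref{explicit} gives
$\gamma_1(g)=1\ot y-y\ot1$. This is the nonzero class ${\rm d}y$.

On the other hand, $\delta(1\ot x)=0$ and $\beta(1\ot x)=x$ in $\Omega_C(k)$. So
$\CW(x)$ vanishes in $\HP_0(\BC)$, and hence in every $\HC_{2n}(\BC)$. Since
$\HC_0^-=\HP_0$ for algebras, ${\rm cl}_{A'}^*\CW(x)=0$ for every $A'\in\cP$. Thus
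both the negative cyclic theory and the homotopy limit are needed in
Theorem~\ref{main}.
\end{example}

\section{The K-theory of the classifying stack}

In this section, $k$ is a field and $\K$ denotes nonconnective K-theory. We use the
following known results.
\begin{enumerate}
\item[(K1)] $\K$ sends Verdier sequences of small stable $\infty$-categories, up to
direct summands, to fibre sequences \cite{bgt}. In particular, it is additive on
semiorthogonal decompositions.
\item[(K2)] A small stable $\infty$-category with a bounded $t$-structure whose
heart is noetherian has the K-theory of its heart, and has no negative K-groups
\cite[Theorems~1.2 and~1.3]{agh}.
\item[(K3)] An abelian category whose objects have finite length has the K-theory
of its subcategory of semisimple objects \cite[\S5]{qui}.
\item[(K4)] Consider a family of modules whose endomorphism rings are division
rings, with no nonzero maps between distinct members. The modules with a finite
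filtration by members of the family form an exact abelian subcategory closed under
extensions. Its simple objects are the members of the family \cite[\S1.2]{rin}.
\end{enumerate}

\subsection{Associated modules}
From now on, comodules are left comodules, and $\cR$ is the category of
finite-dimensional ones. Let $k_e\in\cR$ be the one-dimensional comodule given by
$e$. For $U\in\cT$ and a comodule $V$, the space $U\ot V$ is a comodule by means of
$\psi^{-1}$. In particular, so is $U=U\ot k_e$.

Let $\cM(A)$ be the category of comodules $N$ with a colinear left action
$A\ot N\to N$. If $A$ is principal, it is a faithfully flat Galois extension of $B$
on both sides \cite[\S2]{bh}. By Galois descent \cite[28.19]{bw}, taking invariants
is then an equivalence from $\cM(A)$ to the category of left $B$-modules. For
$V\in\cR$, it sends $A\ot V$ to $A\bx V$, which is finitely generated projective
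\cite[Theorem~3.1]{bh}.

Let $\cR_A$ have the same objects as $\cR$ and the morphism spaces
$$
\Hom^C(V,A\ot W)=\Hom_{\cM(A)}(A\ot V,A\ot W),
$$
composed from left to right. It is strictly functorial in $A$, and the endomorphism
algebra of $k_e$ is $B$. For principal $A$, the category $\cR_A$ is Morita
equivalent to $B$, and we use it as a model for $\K(B)$. The functor $\cR\to\cR_A$
then splits all short exact sequences. So we get maps $\K(\cR)\to\K(B)$, natural in
$A$. Denote the cofibre by $\overline\K(A)$.

\subsection{A Mayer-Vietoris theorem}

\begin{proposition}\label{mv}
Let $A_1$ and $A_2$ be principal, and let $P=A_1*A_2$. Then the canonical map
$\overline\K(A_1)\oplus\overline\K(A_2)\to\overline\K(P)$ is an equivalence.
\end{proposition}
\begin{proof}
\emph{Step 1: a triangular ring.}
Let $\cL$ be the abelian category of triples $N=(N_1,N_2,f)$, where
$N_i\in\cM(A_i)$ and $f\colon N_1\to N_2$ is colinear. The two projections are
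exact, preserve direct sums, and have the left adjoints
$$
j_1(N_1)=(N_1,\,A_2\ot N_1,\,n\mapsto1\ot n),\qquad j_2(N_2)=(0,N_2,0).
$$
So $j_1A_1\oplus j_2A_2$ is a compact projective generator, and $\cL$ is the module
category of its endomorphism ring $\Lambda$. Since $\Hom(j_1A_1,j_2A_2)=0$, this
ring is triangular, with the diagonal entries $B_i:=A_i^\co$. By (K1), the functors
$j_i$ induce an equivalence $\K(B_1)\oplus\K(B_2)\simeq\K(\Lambda)$.

\emph{Step 2: a subcategory with the K-theory of $\cR$.}
For any comodule $V$, the unit of $A_1$ gives an exact sequence
\begin{equation}\label{kappa}
0\longrightarrow j_2(A_2\ot V)\longrightarrow j_1(A_1\ot V)\longrightarrow
\kappa V\longrightarrow0,
\end{equation}
where
$$
\kappa V=(A_1\ot V,\ A_2\ot\bar A_1\ot V,\ a\ot v\mapsto1\ot\bar a\ot v).
$$
The functor $\kappa$ is exact and preserves filtered colimits. For $V\in\cR$, the
sequence \eqref{kappa} is a resolution by finitely generated projectives, and
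\begin{equation}\label{rhom}
{\rm RHom}(\kappa V,N)=
\big[\Hom^C(V,N_1)\xrightarrow{\ f_*\ }\Hom^C(V,N_2)\big].
\end{equation}
In particular, $\Hom(\kappa V,N)=\Hom^C(V,\ker f)$. For $N=\kappa W$ we have
$\ker f=W$, so $\kappa$ is fully faithful on $\cR$.

Apply (K4) to the modules $\kappa V$ with $V$ simple, and let $\mathcal N$ be the
resulting abelian category. The bounded complexes with homology in $\mathcal N$
form the thick subcategory $\cK\subseteq\Perf(\Lambda)$ generated by $\kappa(\cR)$.
It has a bounded $t$-structure with the heart $\mathcal N$. The functor
$\kappa\colon\cR\to\mathcal N$ is an equivalence on semisimple objects. By (K2) and
(K3), it induces $\K(\cR)\simeq\K(\cK)$.

\emph{Step 3: the quotient.}
The functor $J\colon\cM(P)\to\cL$, $N\mapsto(N,N,\id)$, corresponds to the
restriction of scalars along a ring map $\Lambda\to M_2(P^\co)$. Let $Q$ be its
derived left adjoint. For $V\in\cR$, we have $Qj_i(A_i\ot V)=P\ot V$, and $Q$ sends
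the injection in \eqref{kappa} to the identity. So $Q$ induces a functor
\begin{equation}\label{quotient}
\Perf(\Lambda)/\cK\longrightarrow\Perf(P^\co).
\end{equation}
We claim that it is an equivalence up to direct summands. By \eqref{kappa} for
$V=k_e$, the object $L_0:=j_2A_2$ generates the source, and $QL_0=P$ generates the
target. It suffices to compare their graded endomorphism rings.

For $n\ge1$, let $P_{i,n}\subseteq P$ be spanned by the products of $n$ elements
taken alternately from the two factors, beginning with $A_i$. Put $P_{1,0}:=0$. The
triples $L_n:=(P_{1,n},P_{2,n+1},\text{inclusion})$ form an exhaustive filtration
of $JP$ starting with $L_0$. Let $U_n:=\bar A_2\ot\bar A_1\ot\cdots$ have $n$
alternating factors. By \eqref{words}, multiplication induces isomorphisms
$$
A_1\ot U_n\cong P_{1,n+1}/P_{1,n},\qquad
A_2\ot\bar A_1\ot U_n\cong P_{2,n+2}/P_{2,n+1}.
$$
Under them, the inclusion induces $a\ot u\mapsto1\ot\bar a\ot u$. Hence
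$L_{n+1}/L_n\cong\kappa U_n$.

Every comodule is a filtered union of finite-dimensional ones. So $JP/L_0$ lies in
the localizing subcategory $\widehat\cK\subseteq D(\Lambda)$ generated by $\cK$. On
the other hand, $JP$ is right orthogonal to $\widehat\cK$ by \eqref{rhom}. Thus the
adjunction unit $L_0\to JP$ is the Bousfield localization of $L_0$, and $Q$ induces
$$
\Hom^*_{D(\Lambda)/\widehat\cK}(L_0,L_0)\cong\Hom^*_{D(\Lambda)}(L_0,JP)
\cong\Hom^*(P,P).
$$
Since $\Perf(\Lambda)/\cK\to D(\Lambda)/\widehat\cK$ is fully faithful
\cite[Theorem~2.1]{nee}, the claim about \eqref{quotient} follows.

\emph{Step 4: comparison of two localization sequences.}
Let $\cD$ be the bounded derived $\infty$-category of $\cR$, and let $\cD^\to$ be
its category of arrows. Define $\Phi(V_1\to V_2)\in\Perf(\Lambda)$ as the homotopy
pushout of
$$
j_1(A_1\ot V_1)\longleftarrow j_2(A_2\ot V_1)\longrightarrow j_2(A_2\ot V_2).
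$$
As $Q$ inverts the left-hand arrow, we get a map of Verdier sequences
$$
\xymatrix@C=5em{
\cD\ar[r]^-{V\mapsto(V\to0)}\ar[d]_\kappa&\cD^\to\ar[r]^-{\rm target}\ar[d]^\Phi
&\cD\ar[d]^{P\ot-}\\
\cK\ar[r]&\Perf(\Lambda)\ar[r]^-Q&\Perf(P^\co).}
$$
By Step 2 and (K1), $Q$ identifies the cofibre of $\K(\Phi)$ with $\overline\K(P)$.
The functors $V\mapsto\id_V$ and $V\mapsto(0\to V)$ induce
$\K(\cD)\oplus\K(\cD)\simeq\K(\cD^\to)$. Their composites with $\Phi$ are
$j_1(A_1\ot-)$ and $j_2(A_2\ot-)$. So, by Step 1, the $j_i$ identify the same
cofibre with $\overline\K(A_1)\oplus\overline\K(A_2)$. Finally, $Qj_i$ is the
extension of scalars along $A_i\to P$, so the resulting equivalence is the
canonical map.
\end{proof}

\begin{theorem}\label{ktheory}
The associated-module functors induce an equivalence of spectra
$$
\K(\cR)\xrightarrow{\ \simeq\ }\K(\BC):=\holim_{A\in\cP}\K(A^\co).
$$
Thus $\K_n(\BC)\cong\bigoplus_V\K_n(\End^C(V))$, where $V$ runs through the
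isomorphism classes of simple comodules. In particular, these classes form a basis
of $\K_0(\BC)$.
\end{theorem}
\begin{proof}
Take the homotopy limit of the fibre sequences
$\K(\cR)\to\K(A^\co)\to\overline\K(A)$. The first term is unchanged by
Lemma~\ref{cofinal}. The last one vanishes by Proposition~\ref{mv} and
Lemma~\ref{additivefunctor}. The formula for $\K_n$ follows from (K3).
\end{proof}

\subsection{The universal Chern-Galois character}
The Chern character is a natural transformation from the K-theory of additive
$k$-linear categories to their negative cyclic homology. Its composite with
$\HC_0^-\to\HH_0$ sends an object to its identity morphism \cite{mcc,ct}. The Morita
equivalences give natural quasi-isomorphisms $\Omega(B)\to\Omega(\cR_A)$. So,
passing to homotopy limits, we obtain ${\rm ch}\colon\K_0(\BC)\to\HC_0^-(\BC)$.

\begin{theorem}\label{chern}
For every $V\in\cR$, we have ${\rm ch}[V]=\CW(\chi(V))$. Hence the diagram
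\eqref{diagram} commutes.
\end{theorem}
\begin{proof}
By Theorem~\ref{main}, we may check the equality in $\HH_0(\BC)$. Choose bases of
comodules and write the coactions as $v_i\mapsto\sum_jc^V_{ij}\ot v_j$, so that
$\chi(V)=\sum_ic^V_{ii}$. A morphism $V\to W$ in $\cR_A$ is a matrix $f$ over $A$
such that
\begin{equation}\label{colinear}
\sum_jc^V_{ij}\ot f_{jl}=\sum_j\psi^{-1}(f_{ij}\ot c^W_{jl}),
\end{equation}
and composition is matrix multiplication. For $f^n\colon V_n\to V_{n+1}$ with
$V_{q+1}=V_0$, put
$$
{\rm tr}(f^0\ot\cdots\ot f^q):=\sum c^{V_0}_{i\,j_0}\ot f^0_{j_0j_1}\ot\cdots\ot
f^q_{j_qi}.
$$
Applying \eqref{colinear} to all the $f^n$ shows that this element lies in
$Z_q(A)$. Applying it to $f^q$ shows that ${\rm tr}$ commutes with the cyclic
operators. It clearly commutes with $d_0$ and with the degeneracies. So we have a
map of mixed complexes ${\rm tr}\colon\Omega(\cR_A)\to\Omega_C(A)$, natural in the
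entwined algebra $A$, whose restriction to $\Omega(B)$ is $\iota$.

By naturality of the Chern character for the additive functors $\cR_k\to\cR_A$, the
class ${\rm ch}[V]$ is represented in $\holim_A\Omega(\cR_A)$ by the constant cycle
$\id_V$. The map ${\rm tr}$ sends it to the constant cycle $\chi(V)\ot1$, which
represents $\iota\,\CW(\chi(V))$. This proves that the left square of
\eqref{diagram} commutes. The rest of the diagram commutes by naturality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{agh} B.~Antieau, D.~Gepner, J.~Heller, \emph{K-theoretic obstructions to
bounded $t$-structures}, Invent. Math. 216 (2019).
\bibitem{bb} M.~Balodi, A.~Banerjee, \emph{Cyclic cohomology of entwining
structures}, arXiv:2003.07046.
\bibitem{bg} J.~Block, E.~Getzler, \emph{Equivariant cyclic homology and
equivariant differential forms}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).
\bibitem{bgt} A.~Blumberg, D.~Gepner, G.~Tabuada, \emph{A universal
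characterization of higher algebraic K-theory}, Geom. Topol. 17 (2013).
\bibitem{bk} A.~K.~Bousfield, D.~M.~Kan, \emph{Homotopy limits, completions and
localizations}, Lecture Notes in Math. 304, Springer, 1972.
\bibitem{bh} T.~Brzezi\'nski, P.~M.~Hajac, \emph{The Chern-Galois character},
C. R. Math. Acad. Sci. Paris 338 (2004).
\bibitem{bw} T.~Brzezi\'nski, R.~Wisbauer, \emph{Corings and comodules}, Cambridge
University Press, 2003.
\bibitem{bl} R.~Burklund, I.~Levy, \emph{On the K-theory of regular coconnective
algebras}, Selecta Math. 29 (2023).
\bibitem{cc} J.~L.~Castiglioni, G.~Corti\~nas, \emph{Cosimplicial versus DG-rings:
a version of the Dold-Kan correspondence}, J. Pure Appl. Algebra 191 (2004).
\bibitem{chen} H.~Chen, \emph{Equivariant localization and completion in cyclic
homology and derived loop spaces}, arXiv:1708.06079.
\bibitem{ct} D.-C.~Cisinski, G.~Tabuada, \emph{Non-connective K-theory via
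universal invariants}, Compos. Math. 147 (2011).
\bibitem{dur} M.~Durdevi\'c, \emph{Quantum classifying spaces and universal quantum
characteristic classes}, arXiv:q-alg/9605009.
\bibitem{eks} E.~Elmanto, D.~Kubrak, V.~Sosnilo, \emph{On filtered algebraic
K-theory of stacks I: characteristic zero}, arXiv:2503.09928.
\bibitem{fh} D.~S.~Freed, M.~J.~Hopkins, \emph{Chern-Weil forms and abstract
homotopy theory}, Bull. Amer. Math. Soc. 50 (2013).
\bibitem{gj} E.~Getzler, J.~D.~S.~Jones, \emph{The cyclic homology of crossed
product algebras}, J. Reine Angew. Math. 445 (1993).
\bibitem{hm} P.~M.~Hajac, T.~Maszczyk, \emph{The cyclic-homology Chern-Weil
homomorphism for principal coactions}, arXiv:1712.09860 (December 2017).
\bibitem{hm2} P.~M.~Hajac, T.~Maszczyk, \emph{Cyclic-homology Chern-Weil theory for
families of principal coactions}, Comm. Math. Phys. 381 (2021), 707--734.
\bibitem{hw} P.~M.~Hajac, E.~Wagner, \emph{The pullbacks of principal coactions},
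arXiv:1001.0075.
\bibitem{lt} M.~Land, G.~Tamme, \emph{On the K-theory of pushouts},
arXiv:2304.12812.
\bibitem{lod} J.-L.~Loday, \emph{Cyclic homology}, 2nd ed., Springer, 1998.
\bibitem{mcc} R.~McCarthy, \emph{The cyclic homology of an exact category},
J. Pure Appl. Algebra 93 (1994).
\bibitem{nee} A.~Neeman, \emph{The connection between the K-theory localization
theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield
and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).
\bibitem{qui} D.~Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in
Math. 341, Springer, 1973.
\bibitem{rin} C.~M.~Ringel, \emph{Representations of K-species and bimodules},
J. Algebra 41 (1976).
\bibitem{sa} M.~Su\'arez-\'Alvarez, \emph{On the cohomology of a Galois entwining},
arXiv:math/0410126.
\bibitem{wal} F.~Waldhausen, \emph{Algebraic K-theory of generalized free
products}, Ann. of Math. 108 (1978).
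\bibitem{zan} J.~Zanchettin, \emph{The Chern-Weil homomorphism for deformed
Hopf-Galois extensions}, arXiv:2312.12927.
\end{thebibliography}

\end{document}
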